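\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\V}{\mathcal V}
\newcommand{\Pb}{\overline{\mathbf P}}
\newcommand{\tot}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Priority policies in the stochastic matching model:\\ a square-root law and the complexity of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic matching model on an arbitrary graph with $d$ vertices, under an arbitrary priority policy. We prove that the buffer stays within $O(d^{3/2}\sqrt t)$ of a deterministic ray up to time $t$, uniformly in the graph, the policy and the arrival law. It follows that the distance from the arrival law to instability can be estimated within $\varepsilon$ in time polynomial in $d$ and $1/\varepsilon$, and that the mean stationary buffer is of the order of the inverse of this distance. The fluid limit from any state is unique and consists of finitely many line segments. Deciding stability exactly is PP-hard. The square-root law and the fluid limit hold for every face-homogeneous random walk in an orthant whose transitions are non-expansive for the $\ell^1$ norm.
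\end{abstract}

\section{Introduction}

A \emph{priority model} $(G,\Phi,\mu)$ has three ingredients:
\begin{itemize}
\item a connected simple graph $G=(\V,\mathcal E)$ with $d\ge2$ vertices, which says which classes of items may be paired;
\item a \emph{priority policy} $\Phi$, which gives each class a ranked list of its neighbours;
\item a probability $\mu$ on $\V$ with full support, from which the classes of the successive items are drawn independently.
\end{itemize}
A new item leaves with a waiting item of the best available class on its list, and waits if there is none. The model is \emph{stable} if the buffer is a positive recurrent Markov chain. We ask how to recognize the stable laws $\mu$, and how the buffer behaves.

The matching model is due to Mairesse and Moyal \cite{MM}. They found Hall-type inequalities, called \textsc{Ncond}, which are necessary for stability, can be tested in time $O(d^3)$, and are sufficient under ``match the longest''. The inequalities are also sufficient under ``first come, first matched'' \cite{MBM} and under max-weight policies \cite{JMRS}. They are not sufficient under priorities. This is shown in \cite{MM} on a graph with four vertices, by means of the classification of random walks in the quarter plane.

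Computing the stability region of a priority policy was already listed as an open problem, for the bipartite version of the model, by Bu\v{s}i\'c, Gupta and Mairesse \cite{BGM}. Moyal and Perry \cite{MP} computed the region for particular policies on the four-vertex graph and on the 5-cycle. They also proved that priorities are non-expansive, and obtained fluid limits from special initial states when an auxiliary chain is ergodic. Recently, Kerimov, Qian, Yang and Yu \cite{KQYY} obtained queue bounds of optimal order for specially designed priorities on trees and on graphs with a single, odd, cycle. We know of no comparable result for general graphs and lists.

The difficulty is that a priority model is a random walk in $\N^d$ with a different law on each face. The classical approach to such walks \cite{Mal,FMM} requires the stationary laws of the chains induced on the faces. These chains need not be ergodic, and their laws are rarely explicit. For general face-homogeneous walks, the fluid limit from the origin may fail to exist \cite{PS}, and both stability and the computation of fluid limits are undecidable \cite{Gam}. We show that non-expansiveness alone restores an effective theory in every dimension.

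\medskip
\noindent{\bf Content.}
The central result is a square-root law (Theorem \ref{th-sqrt}). There is a vector $v$ such that the buffer $X_t$, started empty, satisfies
\[
\E\sup_{t\le T}|X_t-tv|\le C\,d^{3/2}\sqrt T ,
\]
where $C$ is an absolute constant. The same holds when any set of classes is made inexhaustible. No ergodicity or non-degeneracy is assumed. Even the existence of $v$ does not follow from the general ergodic theorems for non-expansive maps \cite{GK}, because the $\ell^1$ norm is not strictly convex; see \cite{KN}. The law has three consequences.
\begin{itemize}
\item From every initial state there is a unique fluid limit. It is deterministic, has at most $2^d$ linear pieces, and approximates the buffer with an error of order $\sqrt T$ (Theorem \ref{th-fluid}).
\item Let $\dist(\mu)$ be the distance from $\mu$ to the laws that are unstable under the given policy. The mean stationary buffer lies between $c\min_i\mu(i)/\dist(\mu)$ and $Cd^6/\dist(\mu)$ (Theorem \ref{th-stab}).
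\item An explicit margin $\delta$, which is positive exactly when the model is stable and then lies between $\dist(\mu)/2$ and $\dist(\mu)$, can be estimated within $\varepsilon$ from $O(d^4\varepsilon^{-2}\log d)$ simulated arrivals (Theorem \ref{th-algo}). The method extends to the bipartite model when the arrival law has full support (Corollary \ref{co-bip}).
\end{itemize}
Finally, deciding stability with no tolerance is PP-hard, hence NP-hard and coNP-hard (Theorem \ref{th-hard}). So the polynomial test of \cite{MM} has an approximate analogue for priorities, and no exact one unless P\,=\,PP. We do not know whether the exact problem is decidable, and we have not optimized the powers of $d$.

Some ingredients are borrowed. Inexhaustible classes correspond to the induced chains of \cite{FMM}, and the sign criterion on $\delta$ is in the spirit of the saturation rule of Baccelli and Foss \cite{BF}. Replacing a non-expansive map by a nearby contraction is a classical device \cite{KN}, and so is deducing a variance bound from contraction \cite{Oll}. The new steps are a maximal inequality for the contracted process, and a pathwise surgery which turns that process back into a trajectory of the original one.

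\medskip
\noindent{\bf Convention.}
For $x\in\R^\V$, write $|x|=\sum_i|x_i|$, $\tot x=\sum_ix_i$ and $\supp x=\{i:x_i>0\}$. The Euclidean norm is $\|x\|$, so that $|x|\le\sqrt d\,\|x\|$. The unit vectors are $e_i$, and $\mathbf 1_S=\sum_{i\in S}e_i$. Coordinates of a process are written $X_t(i)$. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on the jump bound $b$ introduced below, and $b=1$ for priority models.

\section{The priority model}\label{se-model}

An arrival of class $a$ acts on a buffer $x\in\N^\V$ by
\[
F_ax=\begin{cases}x-e_j&\text{if $j$ is the first class on the list of $a$ with $x_j>0$,}\\ x+e_a&\text{if there is no such class.}\end{cases}
\]
We use this definition on all of $\N^\V$. Started from $0$, the chain lives on the vectors whose support contains no edge, and it is irreducible there. Stability refers to this chain. As in \cite{MP}, we let class $a$ arrive according to a Poisson process $N_a$ of rate $\mu(a)$. The total rate is $1$, so neither stability nor the stationary law is affected.

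More generally, a \emph{non-expansive walk} is given by finitely many maps $F_a:\N^\V\to\N^\V$ and by independent Poisson processes $N_a$ of total rate $1$, where, for some $b\ge1$,
\begin{align}
&F_ax=x+\Delta_a(\supp x)\quad\text{with}\quad|\Delta_a(\cdot)|\le b,\tag{H1}\\
&|F_ax-F_ay|\le|x-y|.\tag{H2}
\end{align}
The map $F_a$ is applied at the points of $N_a$. The state at time $t$, starting from $x$, is $X_t(x)$.

\begin{lemma}[see \cite{MP}]\label{le-ne}
A priority model is a non-expansive walk with $b=1$.
\end{lemma}

\begin{proof}
It is enough to check (H2) for $y=x+e_j$. Either the arrival acts in the same way on $x$ and on $y$, or it is matched with $j$ in $y$. In the second case $F_ay=x$, and $|F_ax-x|=1$.
\end{proof}

The same check applies to Jackson networks, and to parallel servers with fixed priority lists when each server has its own exponential rate and servers may pool their effort.

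\paragraph{Saturation.}
Let $S\subset\V$. On $\Omega_S=\{z\in\Z^\V:z_i\ge0\text{ for }i\notin S\}$, define
\[
F_a^Sz=z+\Delta_a(S\cup\supp z).
\]
The classes of $S$ are thus always available, and their coordinates record a net input. For large $M$ we have $F_a^Sz=F_a(z+M\mathbf 1_S)-M\mathbf 1_S$. Hence $F_a^S$ maps $\Omega_S$ to itself and is non-expansive. It also commutes with translations supported on $S$. Let $Z_t^S(z)$ be the resulting process, and put $Z_t^S=Z_t^S(0)$. In particular $Z^\emptyset=X(0)$.

Two elementary facts will be used repeatedly. First, let $W$ be a path in $\Omega_S$ which moves by $F^S_a$ at each point of $N_a$, and whose other jumps on $[0,t]$ have total size $\kappa$. By induction on the jumps,
\begin{equation}\label{eq-pert}
|W_t-Z^S_t(z)|\le|W_0-z|+\kappa .
\end{equation}
This is a deterministic statement, so $W$ may depend on the future. Second, if $f$ is $1$-Lipschitz for $|\cdot|$, then
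\begin{equation}\label{eq-var}
\Var f(Z^S_t(z))\le b^2t .
\end{equation}
Indeed, the Doob martingale of $f(Z_t^S(z))$ has finite variation, and it jumps at rate at most $1$ by at most $b$.

\begin{example}\label{ex-paw}
Take the graph of \cite{MM}, with edges $12,23,24,34$. Suppose that $\mu(3)=\mu(4)$ and that class $2$ ranks class $1$ last. When $S=\{1\}$, class $2$ never waits. The difference between queues $3$ and $4$ is then a birth-and-death chain, which spends a fraction $\mu(2)/(1-\mu(1))$ of the time at $0$. Hence
\[
Z^{\{1\}}_t/t\longrightarrow\Bigl(\mu(1)-\frac{\mu(2)^2}{1-\mu(1)}\Bigr)e_1 .
\]
On a general graph, the unsaturated queues form a system as complicated as the original one, and that system may be null recurrent or transient.
\end{example}

\section{Structural properties of non-expansive walks}\label{se-struct}

Fix a non-expansive walk, a set $S\subset\V$ and a horizon $T=2^k$ with $k\in\N$.

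\paragraph{The damped walk.}
For each $i\in\V$ and each integer $l\ge1$, add an independent Poisson clock of rate $1/T$. When it rings in state $y$, coordinate $i$ moves one unit towards $0$ if $|y_i|\ge l$. Together with the maps $F^S_a$, this defines a Markov process $Y$ on $\Omega_S$, in which coordinate $i$ is damped at rate $|y_i|/T$. It does not explode, since every damping jump decreases $|Y|$.

Two copies at distance $1$ stay at distance $1$ until they merge, and at each moment one of the damping clocks would merge them. Joining two states by a shortest lattice path, we see that the mean $m_h(y)=\E[Y_h\mid Y_0=y]$ satisfies
\begin{equation}\label{eq-contr}
|m_h(y)-m_h(y')|\le e^{-h/T}|y-y'| .
\end{equation}

\begin{lemma}\label{le-damp}
There is a stationary version of $Y$, with mean $m$, such that $\E|Y_0|^2\le CT^2$ and
\begin{align}
\E|Y_0-m|&\le C\sqrt{dT},\label{eq-conc}\\
\bigl(\E|Y_h-m_h(Y_0)|^4\bigr)^{1/4}&\le C\sqrt{dh}\qquad(h\ge1).\label{eq-four}
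\end{align}
Its number $J_h$ of jumps in $[0,h]$ satisfies $\E J_h^2\le Ch^2$ for $h\ge1$.
\end{lemma}

\begin{proof}
The generator applied to $|y|^2$ is at most
\[
2b|y|+b^2-(2|y|-1)|y|/T\le CT-|y|^2/T .
\]
So the mean occupation measures from $0$ are tight, and any limit point is a stationary law with second moment at most $CT^2$. Under this law the jump intensity, which is at most $1+|Y_u|/T$, has second moment at most $C$. The bound on $J_h$ follows.

The vector martingale $M_u=m_{h-u}(Y_u)$, $0\le u\le h$, has finite variation and jumps only when $Y$ does. By \eqref{eq-contr}, a jump at time $u$ has Euclidean norm at most $be^{-(h-u)/T}$. Therefore
\[
\E\|Y_h-m_h(Y_0)\|^2\le C\int_0^he^{-2(h-u)/T}\,du\le CT .
\]
By \eqref{eq-contr} again, $m_h(Y_0)\to m$ in $L^1$ as $h\to\infty$. This gives \eqref{eq-conc}.

The Burkholder--Davis--Gundy inequality in Hilbert space \cite{MR} bounds $\E\|M_h-M_0\|^4$ by an absolute constant times the second moment of the quadratic variation. The quadratic variation is at most $b^2J_h$, which gives \eqref{eq-four}.
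\end{proof}

Inequality \eqref{eq-conc} concerns a single time. We need it on the whole of $[0,T]$, without a logarithmic loss. We have no adequate bound on the increments of $Y$. However, a suitable distance to the stationary law cannot increase quickly, and this is enough.

\begin{lemma}\label{le-max}
The variable $D=\sup_{t\le T}|Y_t-m|$ satisfies $\E D\le C\sqrt{dT}$.
\end{lemma}

\begin{proof}
Let $Y'$ be an independent stationary copy of $Y$, and put $f(x)=\E|x-Y_0'|$ for $x\in\R^\V$. The function $f$ is $1$-Lipschitz, $f(x)\ge|x-m|$, and $\E f(Y_0)\le C\sqrt{dT}$ by \eqref{eq-conc}. For $y\in\Omega_S$ and $h\ge1$, stationarity, \eqref{eq-contr} and \eqref{eq-four} give
\[
f(m_h(y))=\E|m_h(y)-Y_h'|\le\E|m_h(y)-m_h(Y'_0)|+C\sqrt{dh}\le f(y)+C\sqrt{dh}.
\]
Consequently,
\[
f(Y_{t+h})-f(Y_t)\le C\sqrt{dh}+|Y_{t+h}-m_h(Y_t)|,
\]
and the positive part of this increment has $L^4$ norm at most $C\sqrt{dh}$.

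For an integer $t\le T$, split $[0,t]$ into dyadic intervals, at most one of each length. There are $T/2^j$ dyadic intervals of length $2^j$ in $[0,T]$. Hence
\[
\E\max_{t\in\{0,\dots,T\}}f(Y_t)\le\E f(Y_0)+C\sum_{j=0}^k(T/2^j)^{1/4}\sqrt{d\,2^j}\le C\sqrt{dT}.
\]
It remains to handle non-integer times. The largest number of jumps in one of the $T$ unit intervals has mean at most $(T\,\E J_1^2)^{1/2}\le C\sqrt T$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th-sqrt}
For every non-expansive walk and every $S\subset\V$, there is a vector $v^S\in\R^\V$ such that
\begin{equation}\label{eq-sqrt}
\E\sup_{t\le T}|Z^S_t-tv^S|\le C\,d^{3/2}\sqrt T\qquad\text{for all }T>0 .
\end{equation}
Moreover, $Z_t^S/t\to v^S$ almost surely, $|v^S|\le b$, and $v_i^S\ge0$ for $i\notin S$.
\end{theorem}

\begin{proof}
First let $T=2^k$, and take $Y$, $m$ and $D$ as above. Let $R_t\in\Z^\V$ be minus the sum of the damping jumps up to time $t$. The process $R_t-T^{-1}\int_0^tY_u\,du$ is a martingale, and its mean squared Euclidean norm at time $T$ is $\E|Y_0|\le CT$. By Doob's inequality and Lemma \ref{le-max},
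\[
D':=\sup_{t\le T}|R_t-tm/T|\qquad\text{satisfies}\qquad\E D'\le C\sqrt{dT}.
\]

We now undo the damping on the coordinates that stay away from the boundary. Let $B$ be the random set $\{i\notin S:m_i\le D\}$. For $t\le T$, put
\[
W_t(i)=\begin{cases}Y_t(i),&i\in B,\\ Y_t(i)-Y_0(i)+R_t(i)+\lfloor2D\rfloor+1,&i\notin B.\end{cases}
\]
Let $i\notin S\cup B$. Then $Y_t(i)\ge m_i-D>0$. Also $W_t(i)>0$, because $R_t(i)\ge0$ and $|Y_t(i)-Y_0(i)|\le2D$. Thus $W_t\in\Omega_S$, and
\[
S\cup\supp W_t=S\cup\supp Y_t\qquad(t\le T).
\]
At a point of $N_a$ the paths $W$ and $Y$ have the same increment. By (H1), $W$ therefore moves by $F_a^S$.

The other jumps of $W$ are the damping jumps of the coordinates in $B$. Their number is $\sum_{i\in B}R_T(i)\le dD+D'$. For $i\in B$ we have $0\le m_i\le D$ and $0\le Y_t(i)\le2D$. It follows that
\[
|W_0|\le d(2D+1),\qquad|W_t-tm/T|\le d(4D+1)+D'.
\]
Now \eqref{eq-pert} gives $\sup_{t\le T}|Z^S_t-tm/T|\le d(7D+2)+2D'$. Writing $w_k=m/T$, we have proved that
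\begin{equation}\label{eq-wk}
\E\sup_{t\le2^k}|Z_t^S-tw_k|\le Cd^{3/2}2^{k/2}.
\end{equation}

Compare \eqref{eq-wk} for $k$ and for $k+1$ at time $2^k$. This gives $|w_k-w_{k+1}|\le Cd^{3/2}2^{-k/2}$. So $w_k$ has a limit $v^S$, with $|w_k-v^S|\le Cd^{3/2}2^{-k/2}$, and \eqref{eq-sqrt} follows for $T\ge1$.

After division by $T$, the bounds \eqref{eq-sqrt} are summable along $T=2^k$, which gives almost sure convergence. The stated properties of $v^S$ follow. For $T<1$, the left side of \eqref{eq-sqrt} is at most $2bT$.
\end{proof}

\subsection{The fluid limit}

We call $v^S$ the \emph{velocity} of $S$, and $\sigma(S)=\tot{v^S}$ its \emph{total drift}.

\begin{lemma}\label{le-seg}
Let $U\subset S$ and $h>0$. Let $x\in\R^\V$ vanish outside $S$, and assume that $x_i+tv_i^S\ge0$ for all $i\in S\setminus U$ and $t\in[0,h]$. Put $H=\sup_{t\le h}|Z_t^S-tv^S|$. Then, for every $y\in\Omega_U$,
\[
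\sup_{t\le h}|Z_t^U(y)-x-tv^S|\le|y-x|+3d(H+1).
\]
\end{lemma}

\begin{proof}
Let $x'_i=\lfloor x_i+H\rfloor+1$ for $i\in S$, and $x'_i=0$ otherwise. The path $x'+Z_t^S$ is positive on $S\setminus U$ for $t\le h$, so it equals $Z^U_t(x')$. The left side is therefore at most $|y-x'|+|x'-x|+H$. Finally, $|x'-x|\le d(H+1)$.
\end{proof}

\begin{lemma}\label{le-faces}
Let $U\subset S$.
\begin{enumerate}
\item[(a)] If $x\ge0$ vanishes outside $S\setminus U$, and $x+v^S\ge0$ on $S\setminus U$, then $|v^U-x-v^S|\le|x|$.
\item[(b)] We have $\sigma(S)+2\sum_{i\notin S}(v_i^U-v_i^S)^+\le\sigma(U)$. In particular $\sigma(S)\le\sigma(U)$.
\item[(c)] If $S\subset U\cup\supp v^U$, then $v^S=v^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{le-seg} to $hx$ and $y=0$, divide by $h$, and let $h\to\infty$.

For (b), take $x$ large on $S\setminus U$ in (a). We obtain
\[
\sum_{i\in S\setminus U}(v_i^S-v_i^U)+\sum_{i\notin S\setminus U}|v_i^U-v_i^S|\le0 .
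\]
Now use $|u|=-u+2u^+$ in the second sum.

For (c), the coordinates of $Z^U$ in $S\setminus U$ are positive after an almost surely finite time. From then on $Z^U$ moves by the maps $F_a^S$. So $|Z_t^U-Z_t^S|$ stays bounded.
\end{proof}

For $x\in\R_+^\V$, define the \emph{fluid path} $\varphi_t(x)$ as follows. Put $t_0=0$ and $x^0=x$. From the point $x^k$, reached at time $t_k$, move with velocity $v^{U_k}$, where $U_k=\supp x^k$, for as long as the path remains in $\R_+^\V$. This defines $t_{k+1}\in(t_k,\infty]$ and, if $t_{k+1}$ is finite, the next point $x^{k+1}$.

\begin{theorem}\label{th-fluid}
For every non-expansive walk, each fluid path is defined for all times and has at most $2^d$ linear pieces. The function $t\mapsto|\varphi_t(x)|$ is convex. For all $x\in\R_+^\V$, $y\in\N^\V$ and $T\ge1$,
\[
\E\sup_{t\le T}|X_t(y)-\varphi_t(x)|\le|y-x|+C\,d^{5/2}2^d\sqrt T .
\]
In particular, if $y^n/n\to x$, then $X_{nt}(y^n)/n\to\varphi_t(x)$ in $L^1$, uniformly on compact time intervals.
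\end{theorem}

\begin{proof}
Let $S_k=U_k\cup\supp v^{U_k}$. By Lemma \ref{le-faces}(c), $v^{S_k}=v^{U_k}$, and this vector vanishes outside $S_k$. Suppose that $t_{k+1}<\infty$. Then $U_{k+1}\subset S_k$, and Lemma \ref{le-faces}(b) gives
\[
\sigma(S_k)+2\sum_{i\notin S_k}v_i^{U_{k+1}}\le\sigma(U_{k+1})=\sigma(S_{k+1}).
\]
So $\sigma(S_k)$ is non-decreasing in $k$, and $S_{k+1}\subset S_k$ whenever $\sigma(S_{k+1})=\sigma(S_k)$. Moreover $S_{k+1}\ne S_k$, because a coordinate $i$ which reaches $0$ at time $t_{k+1}$ satisfies $v_i^{S_k}<0\le v_i^{S_{k+1}}$. Hence no set occurs twice, and there are at most $2^d$ pieces. The slope of $|\varphi_t(x)|$ on piece $k$ is $\sigma(S_k)$, which gives convexity.

Apply Lemma \ref{le-seg} with $U=\emptyset$ on each piece in turn, and bound the mean of each error by \eqref{eq-sqrt}. This gives the inequality. The last assertion follows because $\varphi_{nt}(nx)=n\varphi_t(x)$.
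\end{proof}

\section{Stability of the priority model}\label{se-stab}

Define the \emph{margin} of a non-expansive walk by
\[
\boxed{\ \delta=-\max_{i\in\V}\sigma(\{i\})\ }
\]
Only $d$ of the $2^d$ faces are involved. By Lemma \ref{le-faces}(b), we have $\sigma(S)\le-\delta$ for all $S\neq\emptyset$, and $\sigma(\{i\})\le\sigma(\emptyset)=|v^\emptyset|$. By Lemma \ref{le-faces}(c), the last inequality is an equality if $v_i^\emptyset>0$. Therefore
\begin{equation}\label{eq-speed}
|v^\emptyset|=\max(-\delta,0).
\end{equation}
If $\delta>0$, it follows that $|\varphi_t(x)|\le(|x|-\delta t)^+$. If $\delta\le0$, convexity shows that the fluid path from some $e_i$ never reaches $0$.

\subsection{More on the drift}

Theorem \ref{th-fluid} would give a bound on the stationary buffer that is exponential in $d$. To get a polynomial bound, we follow a path with fewer pieces. It is obtained by discarding queues that grow slowly.

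\begin{lemma}\label{le-drift}
Assume that $\delta>0$. Let $g\ge b$ and $T=g/\delta$. For every $x\in\N^\V$ with $|x|\ge2g$,
\[
\E|X_T(x)|\le|x|-g+Cd^3\sqrt T .
\]
\end{lemma}

\begin{proof}
Put $\omega(S)=\sum_{i\notin S}v_i^S\ge0$. We build a deterministic path $\xi$ in $\R_+^\V$, starting from $x$ and divided into \emph{phases}.

A phase starts from a point with support $U\ne\emptyset$. Set $S=U\cup\supp v^U$ and $\eta=-\sigma(U)\in[\delta,b]$. Then $\sigma(S)=-\eta$ and $\omega(S)=0$. Repeat the following step.
\begin{quote}
Move with velocity $v^S$ until a decreasing coordinate reaches $0$. Then discard the coordinates outside $S$, by setting them to $0$, and let $U\subset S$ be the new support. If $\sigma(U)>-\eta/2$, start a new phase. Otherwise replace $S$ by $S'=U\cup(S\cap\supp v^U)$.
\end{quote}
Consider the last case. Lemma \ref{le-faces}(c) gives $v^{S'}=v^U$, so that $\omega(S')=\sum_{i\notin S}v_i^U$. Lemma \ref{le-faces}(b) then gives
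\[
\sigma(S')-2\omega(S')\ge\sigma(S)-2\omega(S).
\]
Also $S'\subsetneq S$, since the coordinate $i$ which reached $0$ has $v_i^S<0\le v_i^{S'}$. A phase therefore has at most $d$ segments. On each of them $\sigma(S)\le-\eta/2$ and $\sigma(S)-2\omega(S)\ge-\eta$, whence
\begin{equation}\label{eq-omega}
\omega(S)\le|\sigma(S)|/2 .
\end{equation}

Stop at the time $\theta$ at which the integral of $|\sigma(S)|$ along the path reaches $g$. By \eqref{eq-omega}, the total mass $\kappa$ discarded until then is at most $g/2$. So $|\xi|\ge|x|-3g/2>0$ throughout, and no support is empty. The values $\eta_1,\eta_2,\dots$ of the successive phases satisfy $\delta\le\eta_{j+1}<\eta_j/2$. There are thus finitely many phases, and the construction does reach $\theta$. We have $\theta\le T$, and phase $j$ lasts at most $2g/\eta_j$.

Apply Lemma \ref{le-seg} on each segment, with $\emptyset$ as the smaller set. With $H_k$ denoting the deviation on segment $k$, we get
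\[
|X_\theta(x)-\xi_\theta|\le\kappa+\sum_k3d(H_k+1),\qquad|\xi_\theta|=|x|-g-\kappa .
\]
The discarded mass cancels when these are added. Use \eqref{eq-sqrt}, the Cauchy--Schwarz inequality within each phase, and $g/\eta_j\ge1$. This gives
\[
\E|X_\theta(x)|\le|x|-g+Cd^3\sum_j\sqrt{g/\eta_j}\le|x|-g+Cd^3\sqrt T .
\]
Finally $v^\emptyset=0$ by \eqref{eq-speed}. So (H2) and \eqref{eq-sqrt} give, for all $y$ and $t$,
\begin{equation}\label{eq-crude}
\E|X_t(y)|\le|y|+Cd^{3/2}\sqrt t .
\end{equation}
Apply this on $[\theta,T]$.
\end{proof}

\begin{proposition}\label{pr-king}
A non-expansive walk with $\delta>0$ has a stationary law $\pi$, carried by the states accessible from $0$, such that $\E_\pi|X|\le Cd^6/\delta$.
\end{proposition}

\begin{proof}
Let $C_1\ge b$ dominate the constants in Lemma \ref{le-drift} and in \eqref{eq-crude}. Take $g=4C_1^2d^6/\delta$ and $T=g/\delta$, so that $C_1d^3\sqrt T=g/2$. The two estimates together give, for every $x$,
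\[
\E|X_T(x)|\le\max(|x|,3g)-g/2 .
\]
We conclude as in Kingman's bound \cite{Kin}. Let $L_k=(|X_{kT}(0)|-3g)^+$. Then $L_{k+1}\le(L_k-g/2+\zeta_k)^+$, where $\zeta_k$ is conditionally centred and, by \eqref{eq-var}, has conditional variance at most $b^2T$. Hence
\[
\E L_{k+1}^2\le\E L_k^2-g\,\E L_k+g^2/4+b^2T .
\]
The Ces\`aro means of $\E L_k$ are therefore at most $g/4+b^2/\delta$. By \eqref{eq-crude}, the time averages of $\E|X_t(0)|$ over $[0,kT]$ are at most $Cd^6/\delta$. Take for $\pi$ a limit point of the corresponding mean occupation measures.
\end{proof}

Lower bounds will come from the next lemma.

\begin{lemma}\label{le-low}
For all $S$ and $t$, we have $|X_t(0)|\ge\tot{Z_t^S}$ and $\E\tot{Z_t^S}\ge\sigma(S)t$.
\end{lemma}

\begin{proof}
For $M$ large, $X_t(M\mathbf 1_S)=M\mathbf 1_S+Z_t^S$. The norm of this vector is $|M\mathbf 1_S|+\tot{Z^S_t}$. By (H2), it is also at most $|X_t(0)|+|M\mathbf 1_S|$. This gives the first inequality.

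Write $Z_t^S=u+w$, where $u$ vanishes outside $S$ and $w\ge0$ vanishes on $S$. Let $Z'$ be the saturated process driven by the arrivals after time $t$. Then $Z^S_{t+s}=u+Z'_s(w)$ and $\tot{Z'_s(w)}\le\tot{Z_s'(0)}+|w|$. So $\E\tot{Z^S_t}$ is subadditive in $t$, which gives the second inequality.
\end{proof}

\subsection{The results}

For given $G$ and $\Phi$, let $\dist(\mu)$ be the infimum of $|\mu-\nu|$ over the laws $\nu$ of full support for which $(G,\Phi,\nu)$ is not stable.

\begin{theorem}\label{th-stab}
A priority model is stable if and only if $\delta>0$. In that case $\delta\le\dist(\mu)\le2\delta$, and the stationary law $\pi$ satisfies
\begin{equation}\label{eq-order}
\frac{c\,\min_i\mu(i)}{\delta}\le\E_\pi|X|\le\frac{C\,d^6}{\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency and the upper bound in \eqref{eq-order} follow from Proposition \ref{pr-king} and irreducibility.

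Choose $i$ with $\sigma(\{i\})=-\delta$. In $Z^{\{i\}}$ the neighbours of $i$ never wait. So an arrival of class $i$ adds $e_i$ and has no other effect, and
\begin{equation}\label{eq-split}
\tot{Z_t^{\{i\}}}=\bigl(N_i(t)-\mu(i)t\bigr)+A_t ,
\end{equation}
where $A_t$ is independent of $N_i$. By Lemma \ref{le-low} and \eqref{eq-var}, $\E A_t\ge-\delta t$ and $\Var A_t\le t$.

Suppose that $\delta\le0$. Then $A_t\ge-2\sqrt t$ with probability at least $3/4$. Independently, $N_i(t)-\mu(i)t\ge3\sqrt t$ with probability bounded away from $0$ as $t\to\infty$. When both events occur, Lemma \ref{le-low} gives $|X_t(0)|\ge\sqrt t$. So the model is not stable.

Suppose that $\delta>0$. Coupling with a stationary copy gives $\E|X_t(0)|\le2\E_\pi|X|$. By Lemma \ref{le-low}, \eqref{eq-split} and Jensen's inequality,
\[
2\E_\pi|X|\ge\E\bigl(N_i(t)-\mu(i)t-\delta t\bigr)^+\ge c_0\sqrt{\mu(i)t}-\delta t
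\]
whenever $\mu(i)t\ge1$, where $c_0>0$ is absolute. If $\mu(i)/\delta\ge2/c_0$, the choice $t=c_0^2\mu(i)/(4\delta^2)$ gives the lower bound in \eqref{eq-order}. Otherwise the bound follows from $\E_\pi|X|\ge1/2$, which holds because every arrival changes the parity of $|X|$.

To compare $\delta$ with $\dist(\mu)$, allow any vector $\lambda$ of positive arrival rates. Multiplying $\lambda$ by a constant multiplies all the velocities by that constant. Couple the arrival processes for $\lambda$ and $\lambda'$ so that unshared arrivals occur at rate $|\lambda-\lambda'|$. Each unshared arrival increases the distance between the two saturated processes by at most $1$. So $\delta$ is $1$-Lipschitz in $\lambda$, and $\dist(\mu)\ge\delta$.

Conversely, by \eqref{eq-split}, the rates $\mu+\delta e_i$ have $\sigma(\{i\})=0$. The law $(\mu+\delta e_i)/(1+\delta)$ is therefore unstable, and it lies within $2\delta$ of $\mu$.
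\end{proof}

When $\delta=0$ we have $v^\emptyset=0$, and the proof shows that the order $\sqrt T$ in Theorem \ref{th-sqrt} cannot be improved.

The sign criterion is not effective by itself, since $\delta$ is defined by limits. The uniform rate in Theorem \ref{th-sqrt} makes it effective. Let $\widehat Z_k^{\,i}$ be the state of $Z^{\{i\}}$ after $k$ arrivals, and let $P_{i,k}(\mu)=\E\tot{\widehat Z^{\,i}_k}/k$. This is an explicit polynomial in $\mu$.

\begin{theorem}\label{th-algo}
For every $G$, every priority policy $\Phi$ and every $k\ge1$, the set $\textsc{Stab}$ of stable laws satisfies
\[
\Bigl\{\mu:\max_iP_{i,k}(\mu)<0\Bigr\}\subset\textsc{Stab}\subset\Bigl\{\mu:\max_iP_{i,k}(\mu)<Cd^{3/2}/\sqrt k\Bigr\}.
\]
Given $(G,\Phi,\mu)$ and $\varepsilon,\alpha\in(0,1)$, a randomized algorithm returns $\delta$ within $\varepsilon$ with probability at least $1-\alpha$. It simulates $O(d^4\varepsilon^{-2}\log(d/\alpha))$ arrivals, each of which costs one draw from $\mu$ and $O(d)$ operations.
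\end{theorem}

\begin{proof}
The number of arrivals in $[0,k]$ differs from $k$ by at most $\sqrt k$ in mean. So \eqref{eq-sqrt} gives
\begin{equation}\label{eq-disc}
\E\bigl|\widehat Z_k^{\,i}/k-v^{\{i\}}\bigr|\le Cd^{3/2}/\sqrt k .
\end{equation}
The subadditivity argument of Lemma \ref{le-low} also applies in discrete time. Hence
\[
0\le P_{i,k}(\mu)-\sigma(\{i\})\le Cd^{3/2}/\sqrt k ,
\]
and the inclusions follow from Theorem \ref{th-stab}.

Take $k=\lceil16C^2d^3/\varepsilon^2\rceil$. By \eqref{eq-disc} and Markov's inequality, one simulated value of $\tot{\widehat Z_k^{\,i}}/k$ is within $\varepsilon$ of $\sigma(\{i\})$ with probability at least $3/4$. The median of $O(\log(d/\alpha))$ independent values fails with probability at most $\alpha/d$. Do this for each $i$, and return minus the largest median.
\end{proof}

\begin{example}
In Example \ref{ex-paw} we have $\sigma(\{2\})=2\mu(2)-1$ and $\sigma(\{3\})=\sigma(\{4\})=\mu(1)-\mu(2)$. Thus
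\[
\delta=\min\Bigl\{\frac{\mu(2)^2}{1-\mu(1)}-\mu(1),\ \ 1-2\mu(2),\ \ \mu(2)-\mu(1)\Bigr\}.
\]
The condition $\delta>0$ is the region found in \cite[Section 5]{MM}.
\end{example}

\paragraph{The bipartite model.}
In the model of \cite{BGM}, the graph is connected and bipartite, and items arrive in pairs $(i,j)$, one from each side. Each item first looks for a match in the buffer, following its list. If neither finds one and they are adjacent, they leave together. Unmatched items wait. We exclude the complete bipartite graph, for which the buffer stays empty.

\begin{corollary}\label{co-bip}
Suppose that the law of the arriving pair has full support. The bipartite priority model is stable if and only if $\delta':=-\max\sigma(\{i,j\})$ is positive, where the maximum is over the non-adjacent pairs with one class on each side. The number $\delta'$ can be estimated within $\varepsilon$, with probability at least $1-\alpha$, from $O(d^5\varepsilon^{-2}\log(d/\alpha))$ simulated arrivals.
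\end{corollary}

\begin{proof}
This is a non-expansive walk with $b=2$. Indeed, let $y=x+e_l$, and suppose that a pair acts differently on $x$ and on $y$. Then one of its items, say $i$, takes $l$ in $y$, while $j$ makes the same search in both buffers. The two outcomes differ by the move of $i$ in $x$, or by $e_j$ if $i$ and $j$ leave together in $x$.

The states are the integer points of the closed cone $\mathcal K$ of non-negative vectors which have equal mass on the two sides and whose support contains no edge. The chain is irreducible because the law has full support. By Theorem \ref{th-fluid}, the fluid path from any state remains in $\mathcal K$. In particular $v^\emptyset\in\mathcal K$.

Let $\delta'>0$. The support $U$ of a non-zero point of $\mathcal K$ contains a non-adjacent pair with one class on each side, so $\sigma(U)\le-\delta'$. By Lemma \ref{le-faces}(c), this forces $v^\emptyset=0$. Theorem \ref{th-fluid} now gives, for every state $y$ and every $T\ge1$,
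\[
\E|X_T(y)|\le(|y|-\delta'T)^++Cd^{5/2}2^d\sqrt T .
\]
Foster's criterion applies for $T$ large.

Conversely, let $\sigma(\{i,j\})\ge0$ for such a pair. In $Z^{\{i,j\}}$, an arrival $(i,j)$ adds $e_i+e_j$ and has no other effect. The argument following \eqref{eq-split} shows that $X_t(0)$ is not tight.

The algorithm is that of Theorem \ref{th-algo}, run on at most $d^2$ pairs.
\end{proof}

\section{Detailed study of a hard family of models}\label{se-hard}

We now show that the tolerance $\varepsilon$ in Theorem \ref{th-algo} cannot be removed at polynomial cost, unless every problem in PP has a randomized polynomial-time algorithm.

\begin{theorem}\label{th-hard}
Deciding whether a priority model is stable, with $\mu$ rational and written in binary, is PP-hard under polynomial-time many-one reductions.
\end{theorem}

Consider a formula in conjunctive normal form with $n\ge1$ variables and $q\ge1$ non-empty clauses, and an integer $k$ with $1\le k\le2^n$. Deciding whether the formula has fewer than $k$ satisfying assignments is PP-complete \cite{Sim}. Let $p$ be the fraction of satisfying assignments, and let $p_0=(k-\frac12)2^{-n}$. Then $|p-p_0|\ge2^{-n-1}$. We build a model which is stable if and only if $p<p_0$.

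We work with unnormalized rates $\lambda$. Set
\[
K=64\,q\,2^n,\qquad r=qK,\qquad\Lambda=(nrK)^3,\qquad\gamma=\frac r{2\Lambda+r}.
\]
There are three kinds of classes.
\begin{itemize}
\item The set $Q$ consists of the $2n$ literals, each of rate $\Lambda$; the $q$ clauses, each of rate $1$; and a test class $\star$ of rate $1/2$. Each literal is adjacent to its negation, and $\star$ is adjacent to every clause.
\item There is a \emph{sink}, denoted by $0$.
\item The set $\Sigma$ of \emph{servers} is a clique. For each literal $\ell$ and each clause $\chi$ there is a server of rate $K$. Its list begins with $(\ell,\chi,0)$ if $\ell\in\chi$, and with $(\ell,0)$ otherwise. One more server of rate $K$ has a list beginning with $(\star,0)$. Two servers of rate $L=K+\lambda(Q)$ have lists beginning with $0$. Each list continues with the other servers.
\end{itemize}
The only other edges are those required by these lists, and all remaining preferences are arbitrary. The sink has rate
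\begin{align}
\lambda_0&=\lambda(\Sigma)-\lambda(Q)+2n\Lambda(1-\gamma)+1-p_0\label{eq-l1}\\
&=\lambda(\Sigma)-nr(1-\gamma)-q+\tfrac12-p_0 .\label{eq-l2}
\end{align}
The two expressions agree because $2\Lambda\gamma=r(1-\gamma)$. Since $\lambda(\Sigma)=2L+2nr+K$, we have $\lambda_0>2L$. The graph is connected, and the model can be written down in polynomial time.

Let $0\in S\subset Q\cup\{0\}$. In $Z^S$ no server ever waits. Let $\beta(S)$ be the long-run rate of matches inside $Q$, and let $\rho(S)$ be the long-run rate of matches between $\Sigma$ and $Q$. Counting items gives
\begin{equation}\label{eq-count}
\sigma(S)=\lambda_0+\lambda(Q)-\lambda(\Sigma)-2\beta(S),\qquad v_0^S=\lambda_0-\lambda(\Sigma)+\rho(S).
\end{equation}
The same count, with Theorem \ref{th-sqrt}, shows that these two rates exist.

Suppose that neither literal of variable $j$ is in $S$, and let $B_j$ be the difference between their queues. The processes $B_j$ are independent birth-and-death chains on $\Z$. Each step away from $0$ has rate $\Lambda$, and each step towards $0$ has rate $\Lambda+r$. The stationary law is $z\mapsto\gamma\,(\Lambda/(\Lambda+r))^{|z|}$. Such a variable thus contributes $\Lambda(1-\gamma)$ to $\beta(S)$ and $r(1-\gamma)$ to $\rho(S)$.

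\begin{lemma}\label{le-sat}
We have $|\sigma(\{0\})-(p-p_0)|\le20q/K<2^{-n-1}$.
\end{lemma}

\begin{proof}
Write $Z$ for the process saturated at $\{0\}$. Start the chains $B_j$ from their stationary law; by \eqref{eq-pert}, this does not change the velocity. Let $\Pb$ denote long-run time averages of probabilities, taken along a sequence of horizons for which the finitely many averages below converge.

Call a literal \emph{true} when its queue is empty, and call a clause \emph{satisfied} when it contains a true literal. Departures from a queue cannot exceed arrivals. Hence, for every clause $\chi$,
\begin{equation}\label{eq-flow}
\Pb(Z(\star)>0)\le\frac1{2K},\qquad\Pb(Z(\chi)>0,\ \chi\text{ satisfied})\le\frac1K .
\end{equation}

Next we show that the truth values change slowly. Until it reaches $0$, $|B_j|$ is a random walk with drift $-r$ and variance $2\Lambda+r\le3\Lambda$ per unit time. Put $u=\Lambda^{2/3}\ge rK$, and distinguish whether $|B_j|$ starts above $u+rK$. By Kolmogorov's inequality, the probability that $B_j$ vanishes in a given interval of length $K$ is at most
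\[
(2u+2rK+1)\gamma+3\Lambda K/u^2\le6r\Lambda^{-1/3}=\frac6{nK}.
\]
So the probability that some $B_j$ vanishes in the interval is at most $6/K$.

Suppose that $\chi$ is unsatisfied at time $t$ and that no $B_j$ vanishes on $[t-K,t]$. Then no server takes an item of class $\chi$ during this interval. The difference $Z(\chi)-Z(\star)$ increases by $1$ at each arrival of $\chi$, decreases by at most $1$ at each arrival of $\star$, and does not decrease otherwise. So $Z_t(\chi)>0$, unless $Z_{t-K}(\star)>0$ or $\chi$ has no more arrivals than $\star$ in the interval. By Chebyshev's inequality, the last event has probability at most $6/K$. Therefore
\begin{equation}\label{eq-unsat}
\Pb(Z(\chi)=0,\ \chi\text{ unsatisfied})\le13/K .
\end{equation}

Given that no $B_j$ is zero at a fixed time, the assignment at that time is uniform. So the probability that some clause is unsatisfied is within $6/K$ of $1-p$. By \eqref{eq-flow} and \eqref{eq-unsat}, the number $a=\Pb(Z(\chi)>0\text{ for some }\chi)$ is within $19q/K$ of $1-p$.

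Matches between $\star$ and the clauses occur at rate $a/2+q\,\Pb(Z(\star)>0)$. From \eqref{eq-l1} and \eqref{eq-count} we get
\[
\sigma(\{0\})=1-p_0-a-2q\,\Pb(Z(\star)>0).
\]
The last term is at most $q/K$ in absolute value, and the claim follows.
\end{proof}

\begin{lemma}\label{le-others}
If $\sigma(\{0\})<0$, then $\sigma(\{i\})<0$ for every class $i$.
\end{lemma}

\begin{proof}
Let $i$ be a server. In $Z^{\{i\}}$, every arriving neighbour of $i$ is matched, and these arrive at rate at least $\lambda_0>2L$. The other classes lie in $Q\cup\{i\}$, and their total rate is at most $2L$. So $\sigma(\{i\})<0$.

Let $i\in Q$ and $S=\{i,0\}$. Apply Lemma \ref{le-faces}(a) with $U=\{i\}$ and $x=(-v_0^S)^+e_0$. It gives
\begin{equation}\label{eq-two}
\sigma(\{i\})\le\sigma(S)+2(-v_0^S)^+ .
\end{equation}
By \eqref{eq-l2} and \eqref{eq-count},
\[
v_0^S\ge\rho(S)-nr(1-\gamma)-(q+1).
\]

Suppose that $i$ is $\star$ or a clause. Servers are then matched with $i$ at rate at least $K/2$; for a clause, this is because each literal is true at least half of the time. So $\rho(S)\ge nr(1-\gamma)+K/2$, and $v^S_0>0$. By \eqref{eq-two} and Lemma \ref{le-faces}(b), $\sigma(\{i\})\le\sigma(S)\le\sigma(\{0\})<0$.

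Suppose that $i$ is a literal. Its variable now contributes $r$ to $\rho(S)$ and $\Lambda$ to $\beta(S)$. Thus $v_0^S\ge-(q+1)$. By \eqref{eq-l1} and \eqref{eq-count}, we also have $\sigma(S)\le1-2\Lambda\gamma\le1-r/2$. Then \eqref{eq-two} gives $\sigma(\{i\})\le2q+3-r/2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-hard}]
Take $\mu=\lambda/|\lambda|$. By Theorem \ref{th-stab} and Lemma \ref{le-others}, the model is stable if and only if $\sigma(\{0\})<0$. By Lemma \ref{le-sat}, this holds if and only if $p<p_0$.
\end{proof}

\end{document}
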